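\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\begin{center}
{\Large\bf A Sharp Threshold for Photon Spheres and Thermodynamic Topology of Hyperscaling Violating Black Holes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The photon spheres and thermodynamic topology of hyperscaling violating (HSV) black holes have been studied on one closed-form solution, whose behavior changes at the dynamical exponent $z=2$. We consider all static, spherical, electrically charged black holes of the underlying Einstein--Maxwell--dilaton theory in $d+2$ dimensions, with HSV exponent $\theta$. For $z>1$ their total photon sphere charge is always $Q=0$. \textit{We prove that the theory contains a black hole with a photon sphere if and only if}
\[
z<z_c=2+\frac{2}{d-1}+\frac{d}{(d-1)^2(d-\theta)} ,
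\]
which gives $z_c=5$ for four-dimensional Lifshitz asymptotics. The threshold $z=2$ belongs to one tuned value of an auxiliary charge. At that value we prove a no-hair theorem and classify the photon spheres for all parameters, naked singularities included. We then remove the auxiliary field. For $z\ge2$ or $\theta\ge0$ we prove that the resulting minimal theory has exactly one spherical black hole of each radius. Its thermodynamic topological number is $W=0$ for $z<z_c$ and $W=+1$ for $z>z_c$. We also show that the two classes previously found by the temperature method merge when the physical charge is held fixed.\\
Keywords: Hyperscaling violation, Photon sphere, Topological class, No-hair theorem
\end{abstract}
PACS numbers: 04.70.Bw, 04.70.Dy, 04.20.Jb
\tableofcontents

\section{Introduction}
Einstein--Maxwell--dilaton theories admit black holes with a dynamical exponent $z$ and an HSV exponent $\theta$, which serve as holographic models of non-relativistic matter. One gauge field suffices for a planar horizon \cite{Taylor,Charmousis}, and a further one adds a free charge \cite{AOY}. Tarr\'io and Vandoren \cite{TV}, for $\theta=0$, and Pedraza, Sybesma and Visser \cite{PSV}, for general $\theta$, obtained spherical horizons in closed form. To do so they added an auxiliary gauge field and tuned its charge. Their black holes have phase transitions only for $z\le2$.

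Circular photon orbits can be counted with winding numbers \cite{CH,Wei}. Their total is $-1$ for the usual asymptotically flat and AdS black holes, but it can vanish for other asymptotics, for example in Melvin backgrounds \cite{Melvin} and in massive gravity \cite{massive}. Recent counts for many kinds of spacetime, including naked singularities, are given in \cite{Qiao}. These counts rest on boundary behavior. When the total is zero, they do not decide whether any photon sphere exists.

Winding numbers also classify black hole thermodynamics, through either the temperature \cite{WL} or the generalized free energy \cite{WLM,universal}; see \cite{review} for a review. Sadeghi, Afshar, Noori Gashti and Alipour \cite{source} applied all three constructions to the solution of \cite{PSV}. From sample parameter values they reported photon sphere charges $-1$, $0$ and $+1$, concluded that black holes require $1\le z<2$, and found $W=+1$. They also obtained two classes, $0$ and $-1$, from the temperature method. Later studies of the Lyapunov exponents \cite{Lyap} and of the boundary thermodynamics \cite{deep} use the same solution.

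The auxiliary charge, however, is an integration constant, and the field equations do not fix it. We leave it free and work directly with the equations. Our main result is that photon spheres occur in the theory exactly when $z<z_c$, where $z_c>2$ is the exponent in the abstract. The same exponent separates two thermodynamic classes of the spherical black holes that have no auxiliary field, which we construct. To our knowledge, neither this threshold nor this existence and uniqueness theorem has appeared before. Along the way we complete, and in places correct, the classification of \cite{source}.

The paper is arranged as follows. Section 2 gives the field equations and the black holes, and section 3 recalls the topological charges. Sections 4, 5 and 6 treat the photon spheres, the temperature method and the free energy method. Section 7 concludes. The longer derivations are in two appendices.

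\section{Static black holes with hyperscaling violation}
Let $d\ge2$ and define
\begin{equation}
\begin{gathered}
D=d-\theta,\qquad \sigma=D/d,\qquad m=(d-1)\sigma,\qquad s=z-2+\sigma,\\
n=D+z=m+s+2,\qquad \kappa=d(d-1).
\end{gathered}
\end{equation}
Unless stated otherwise we assume $z>1$, $\sigma>0$ and $s>0$. This is the interior of the range allowed by the null energy condition in \cite{PSV}. The Lagrangian of that paper is
\begin{equation}
16\pi G\,\mathcal L=\mathcal R-\tfrac12(\partial\phi)^2+V_0e^{\lambda_0\phi}-\tfrac14\sum_{i=1}^3e^{\lambda_i\phi}F_i^2 ,
\end{equation}
with
\[
\gamma=\sqrt{2Ds},\qquad \gamma\lambda_0=2(1-\sigma),\qquad \gamma\lambda_1=-2(m+1),\qquad \gamma\lambda_2=-2m,\qquad \gamma\lambda_3=2s .
\]
The field $F_1$ supports the asymptotics, $F_2$ is the auxiliary field, and $F_3$ carries the usual charge.

We consider static, spherically symmetric solutions with radial electric fields. By the Raychaudhuri equation, the area radius $R$ is concave in the affine parameter of a radial light ray. If $R$ is unbounded, it therefore increases strictly from the horizon outwards. We may then put $R=r^\sigma$ and write, without loss of generality,
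\begin{equation}
ds^2=r^{-2\theta/d}\Big(-r^{2z-2}e^{2\nu}g\,dt^2+\frac{dr^2}{g}+r^2d\Omega_d^2\Big),\qquad g=r^2f,\qquad \phi=\gamma(\ln r+\chi).
\end{equation}
By a \emph{black hole} we mean such a solution that has a regular non-degenerate horizon at $r=r_h$, is regular for $r>r_h$, and satisfies $f\to1$, $\nu\to0$, $\chi\to0$ as $r\to\infty$.

The Gauss laws have integration constants $\rho_i$, and the fields enter the remaining equations through $X_i=\frac12\rho_i^2e^{-\lambda_i\phi}R^{2-2d}$ and $Y=R^2V_0e^{\lambda_0\phi}$. A constant rescaling of the metric and a shift of $\phi$ normalize $V_0>0$ and $\rho_1\neq0$, so that
\begin{equation}
\begin{aligned}
X_1&=(z-1)n\,r^2e^{2(m+1)\chi}, & X_2&=\beta b_2\,e^{2m\chi},\qquad b_2=\frac{\kappa s}{m+s},\\
X_3&=D(n-2)q^2r^{4-2n}e^{-2s\chi}, & Y&=n(n-1)\,r^2e^{2(1-\sigma)\chi}.
\end{aligned}
\end{equation}
The free charges are $\beta\ge0$ and $q$. From now on a prime denotes $d/du$, with $u=\ln r$. Put
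\begin{equation}
\begin{gathered}
p=1+\chi',\qquad w=r^{n-2}e^\nu,\qquad h=wg,\qquad A=\kappa+Y-X_1-X_2-X_3,\\
B(c)=(m+1+sc)X_1+(m+sc)X_2+s(c-1)X_3-(1-\sigma+sc)Y-\kappa sc .
\end{gathered}
\end{equation}
Note that $B(c)=B(0)-scA$.

For a function of $r$ we have $R^2\Box\psi=(h\psi')'/w$. The angular Einstein equation is $R^2\Box\ln R=A/d$, and the dilaton equation is $R^2\Box\phi=-\lambda_0Y-\sum_i\lambda_iX_i$. Together with the radial null component of the Einstein equations, they read
\begin{equation}\label{eom}
D\big[g'+(m+sp^2)g\big]=A,\qquad Ds\,g\,p'=B(p),\qquad \nu'=s(p^2-1).
\end{equation}
The remaining Einstein equation is (\ref{Pprime}) below, and it follows from these. Since $w'=(m+sp^2)w$, we get $h'=wA/D$ and, for every constant $c$,
\begin{equation}\label{key}
\big[h\,(p-c)\big]'=\frac{w}{Ds}\,B(c).
\end{equation}
We will use this identity with $c=1$ and with
\begin{equation}
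c=p_0\equiv\frac{m}{m+1}.
\end{equation}
The reason for the second choice is that $X_1'/X_1=2(m+1)(p-p_0)$. The temperature and entropy are
\begin{equation}\label{TS}
T=\frac{r_h^{z-2}e^{\nu_h}A_h}{4\pi D},\qquad S=\frac{\omega_d\,r_h^D}{4G},
\end{equation}
where $\omega_d$ is the volume of the unit sphere and the subscript $h$ denotes the horizon value.

\subsection{$\beta=1$: a no-hair theorem}
\textbf{Result 1.} \textit{Every black hole with $\beta=1$ is the solution of \cite{PSV}:}
\begin{equation}\label{closed}
\chi=\nu=0,\qquad f=1+\frac{k_0}{r^2}-\frac{\mu}{r^n}+\frac{q^2}{r^{2n-2}},\qquad k_0=\frac{(d-1)^2}{(n-2)^2}.
\end{equation}
\textit{For general $\beta$, the function $\chi$ lies between $0$ and $\chi_*=-(\ln\beta)/2m$, with $\chi_*=+\infty$ if $\beta=0$.}

\medskip
We use a sign argument of Bekenstein's type \cite{Bek}, applied to $\chi$ in place of $\phi$. For $c=1$ the charge $q$ drops out of (\ref{key}):
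\begin{equation}\label{B1}
Ds\,(h\chi')'=wB(1),\qquad B(1)=(z-1)Y\big(e^{2D\chi}-1\big)+\kappa s\big(\beta e^{2m\chi}-1\big).
\end{equation}
Suppose that $\chi$ exceeds $\max(0,\chi_*)$ somewhere. Since $\chi\to0$, it attains its maximum at some $u_0\ge u_h$. There $h\chi'=0$ and $B(1)>0$, so $\chi$ increases just beyond $u_0$, a contradiction. A minimum below $\min(0,\chi_*)$ is excluded in the same way. For $\beta=1$ this gives $\chi=0$ and hence $\nu=0$. The first equation in (\ref{eom}) is then linear, with general solution (\ref{closed}).

\subsection{$\beta=q=0$: the minimal theory}
Setting $F_2=F_3=0$ gives the one-field model of \cite{Taylor,Charmousis}. Its spherical black holes have non-constant $\chi$, by (\ref{B1}). We will need
\begin{equation}\label{cond}
1-\sigma+sp_0>0 .
\end{equation}
This holds if $\theta\ge0$, because then $\sigma\le1$. It also holds if $z\ge2$, because then $sp_0\ge\sigma-\sigma/(m+1)>\sigma-1$.

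\medskip\noindent
\textbf{Result 2.} \textit{Let $\beta=q=0$ and assume (\ref{cond}). For every $r_h>0$ there is exactly one black hole, and it depends smoothly on $r_h$. It satisfies $p_0<p<1$ and $p'\ge0$.}

\medskip
The proof is in Appendix A. We call these solutions the \emph{minimal black holes}.

\section{Topological charges}
Each of the three constructions uses a vector field on a strip with a radial coordinate $x$ and an angle $0<\vartheta<\pi$. The angular component is negative for $\vartheta<\pi/2$ and positive for $\vartheta>\pi/2$. The radial component is a positive multiple of a function $v(x)$. A simple zero therefore has winding number $\sgn(dv/dx)$, and the total charge is
\begin{equation}\label{degree}
\tfrac12\big[\sgn v(\text{outer end})-\sgn v(\text{inner end})\big].
\end{equation}

For photon spheres \cite{Wei}, $v=H'$, where $H=\sqrt{-g_{tt}}/R=r^{z-2}e^\nu\sqrt g$. An unstable sphere has charge $-1$, a stable one has charge $+1$, and we call the total $Q$.

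For the temperature method \cite{WL}, $v=dT_{\rm sp}/dr_h$. Here $T_{\rm sp}$ is the temperature on the spinodal curve, obtained by eliminating the pressure with $\partial T/\partial r_h=0$. We call the total $Q_T$.

For the free energy method \cite{WLM}, $v=\partial\mathcal F/\partial r_h$, where $\mathcal F=M-S/\tau$. By the first law, $v=(T-1/\tau)\,dS/dr_h$. We call the total $W$.

\section{The existence and number of photon spheres}
Photon spheres are the zeros of
\[
P=h\,(\ln H)'=w\Big[\frac{A}{2D}+\frac g2\,(sp^2-m-2\sigma)\Big].
\]
Differentiating and using (\ref{eom}), we find
\begin{equation}\label{Pprime}
P'=w\big[X_1+X_2+X_3-(d-1)\big],\qquad P(u_h)=\tfrac12h'(u_h)>0 .
\end{equation}
Define $z_c$ by $sp_0^2-\sigma=p_0^2(z-z_c)$, that is,
\begin{equation}\label{zc}
z_c=2+\sigma\,\frac{2m+1}{m^2}=2+\frac{2}{d-1}+\frac{d}{(d-1)^2(d-\theta)} .
\end{equation}
For $\theta=0$ this is $5$ when $d=2$, and $25/9$ when $d=4$.

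\medskip\noindent
\textbf{Result 3.} \textit{Every black hole with $z>1$ has $Q=0$. If $z\ge z_c$, no black hole has a photon sphere, whatever its radius and charges. If $1<z<z_c$, there are black holes with exactly two photon spheres, the inner one unstable and the outer one stable.}

\medskip
The first statement follows from (\ref{degree}) and (\ref{Pprime}): $X_1$ grows like $r^2$, so $P\to+\infty$. We prove the other two statements by ranges of $z$.

\subsection{$z<2$ and the closed-form family}
The metric (\ref{closed}) is also a solution at $z=1$, $\theta\le0$, and we include that case here. Direct calculation gives
\begin{align}
P&=(z-1)r^n+(z-2)k_0r^{n-2}+\tfrac12(D+2-z)\mu-Dq^2r^{2-n},\label{Pclosed}\\
r^{2-n}P'&=(z-1)n\,r^2-(2-z)(n-2)k_0+D(n-2)q^2r^{4-2n}.\label{Pclosed2}
\end{align}

For $z=1$, the right side of (\ref{Pclosed2}) is non-increasing and $P\to-\infty$. There is exactly one photon sphere, and $Q=-1$.

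For $1<z<2$, the right side of (\ref{Pclosed2}) is convex in $u$, so the signs of $P'$ form part of the pattern $+,-,+$. As $P$ is positive at both ends, it has at most two zeros. Let $r_*$ be the largest zero of $P'$. There are two photon spheres exactly when $r_*$ exists, $r_*>r_h$ and $P(r_*)<0$. They merge when $P(r_*)=0$, and otherwise there are none. For $q=0$ the condition for two spheres is
\begin{equation}
0<\mu<\mu_*=\frac{4(2-z)k_0\,r_*^{n-2}}{n(D+2-z)},\qquad r_*^2=\frac{(2-z)(n-2)k_0}{(z-1)n}.
\end{equation}
Here $r_h<r_*$ is automatic, because $\mu=r_h^n+k_0r_h^{n-2}$ and $n>2$ implies $\mu_*<k_0r_*^{n-2}$. This proves Result 3 for $1<z<2$.

For $z\ge2$, (\ref{Pclosed2}) is positive and there is no photon sphere. Black holes do exist in this range, since $f$ has a simple outer zero for all large $\mu$. Thus the restriction $z<2$ of \cite{source} applies to the photon spheres of this family and not to its horizons. Likewise, the value $Q=-1$ holds only at $z=1$.

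For a naked singularity, the inner sign in (\ref{degree}) is the sign of (\ref{Pclosed}) as $r\to0$. It is negative if $q\ne0$. If $q=0$ and $\mu<0$, it is negative for $z<D+2$ and positive for $z\ge D+2$. This gives the last rows of Table 1, and establishes the class $Q=+1$ of \cite{source} for all charged naked singularities with $z>1$.

\subsection{$2\le z<z_c$}
Introduce the constants
\begin{equation}
a=m+1+sp_0,\qquad b_1=\frac{\kappa sp_0}{a}.
\end{equation}
The inequality $b_1\ge d-1$ is the same as $(d-1)sp_0\ge m+1$, or $sp_0^2\ge\sigma$. Hence
\begin{equation}\label{bz}
b_1\ge d-1\iff z\ge z_c,\qquad\text{and similarly}\qquad b_2\ge d-1\iff z\ge2 .
\end{equation}
If $\beta\ge1$, Result 1 gives $X_2\ge b_2$. By (\ref{Pprime}), there is then no photon sphere for $z\ge2$. So we must look at $\beta<1$.

Consider the minimal black holes, with $z<z_c$ and (\ref{cond}). Since $p>p_0$, the function $X_1$ increases strictly. Thus $P'$ changes sign at most once, and $P$ has at most two zeros. Appendix B shows that, as $r_h\to0$, the value $A_h$ stays bounded and $X_1\to b_1$ uniformly on $[u_h,u_h+L]$ for each fixed $L$. As $w$ is increasing and $b_1<d-1$, equation (\ref{Pprime}) gives
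\begin{equation}
\frac{P(u_h+L)}{w_h}\le\frac{A_h}{2D}-\big(d-1-b_1-o(1)\big)L .
\end{equation}
This is negative if we first choose $L$ large and then $r_h$ small. Every sufficiently small minimal black hole therefore has exactly two photon spheres. At the inner one $P$ turns negative, so it is unstable, and the outer one is stable.

\subsection{$z\ge z_c$}
Now take any black hole, with arbitrary $\beta$ and $q$, and set $J=h(p-p_0)$. Since $z>2$, condition (\ref{cond}) holds. Using (\ref{bz}),
\[
B(p_0)=a(X_1+X_2-b_1)-X_2-s(1-p_0)X_3-(1-\sigma+sp_0)Y<a\big[X_1+X_2-(d-1)\big].
\]
Equations (\ref{key}) and (\ref{Pprime}) then give
\begin{equation}\label{JP}
J'<\frac{a}{Ds}\,w\big[X_1+X_2-(d-1)\big]\le\frac{a}{Ds}\,P' .
\end{equation}
At the horizon $J=0<P$. Hence $J<aP/(Ds)$ everywhere.

Suppose that $P$ has a zero, and let $u_1$ be the first one. Then $J(u_1)<0$. Also $P'(u_1)\le0$, so $X_1+X_2\le d-1$ at $u_1$. As long as $J<0$ we have $p<p_0<1$, and therefore
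\[
X_1'=2(m+1)(p-p_0)X_1<0,\qquad X_2'=2m(p-1)X_2\le0 .
\]
So $X_1+X_2\le d-1$ persists, and the first inequality in (\ref{JP}) gives $J'<0$. It follows that $J$ never returns to zero and that $X_1\le d-1$ for all $u>u_1$. This contradicts $X_1\sim(z-1)nr^2$. Thus $P>0$ everywhere, which completes the proof of Result 3.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|c|}
\hline
Solutions & Conditions & Photon spheres & $Q$\\ \hline
All black holes & $z\ge z_c$ & none & $0$\\
Black holes, $\beta\ge1$ & $z\ge2$ & none & $0$\\
Minimal black holes & $z<z_c$ and (\ref{cond}) & at most 2; 2 if $r_h$ is small & $0$\\ \hline
Black holes (\ref{closed}) & $z=1$ & exactly 1 & $-1$\\
 & $1<z<2$ & at most 2 & $0$\\ \hline
Naked singularities (\ref{closed}) & $z=1$ & & $0$\\
 & $z>1$, $q\neq0$ & at least 1 & $+1$\\
 & $q=0$, $\mu<0$, $1<z<D+2$ & at least 1 & $+1$\\
 & $q=0$, $\mu<0$, $z\ge D+2$ & none & $0$\\ \hline
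\end{tabular}
\caption{Photon spheres and their total charge.}
\end{table}

\section{The temperature method at fixed physical charge}
This section concerns the family (\ref{closed}) with $q\neq0$ and $z\ge1$. We restore the length $\ell$, in terms of which the pressure is proportional to $\ell^{-2}$. In this section $r$ denotes the horizon radius. The temperature is \cite{PSV}
\begin{equation}
4\pi T=n\,\ell^{-z-1}r^z+(n-2)\,\ell^{1-z}\big(k_0r^{z-2}-\tilde q^{\,2}r^{z+2-2n}\big),\qquad \tilde q=q/\ell .
\end{equation}
The conserved charge is proportional to $\rho_3\ell^{z-1}$, and $\rho_3\propto q\ell^{-z}$ in the conventions of \cite{PSV}. Fixing the charge therefore means fixing $\tilde q$, whereas \cite{source} fixes $q$. With either choice, along the spinodal curve,
\begin{equation}\label{chain}
\frac{dT_{\rm sp}}{dr}=\frac{\partial T}{\partial\ell}\,\frac{d\ell_{\rm sp}}{dr}.
\end{equation}
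Critical points, where $\partial_r^2T=0$, are the zeros of the second factor. The method also detects any zero of the first factor.

At fixed $\tilde q$ the spinodal curve is
\begin{equation}
zn\,\ell_{\rm sp}^{-2}=(n-2)\big[(2-z)k_0r^{-2}-(2n-2-z)\tilde q^{\,2}r^{2-2n}\big].
\end{equation}
It is empty for $z\ge2$. For $z<2$ the right side has a single maximum, which is the critical point of \cite{PSV}. Since $2n-2-z>2-z$, we have $k_0r^{-2}>\tilde q^{\,2}r^{2-2n}$ on the curve. Hence $T>0$ and $\partial T/\partial\ell<0$ there. By (\ref{chain}), $T_{\rm sp}$ has exactly one stationary point, a maximum, and
\begin{equation}
Q_T=-1\qquad\text{for all } 1\le z<2 .
\end{equation}

At fixed $q$, solving $\partial_rT=\partial_\ell T=0$ gives
\[
q^2r^{2-2n}=\frac{n}{(n-2)\,[z-n(z-1)]}.
\]
This has a solution exactly when $z<\frac12\big(2-D+\sqrt{D^2+4}\big)$. It is the additional point of charge $+1$ in Case I of \cite{source}. It comes from the first factor of (\ref{chain}), which explains why no phase transition was found near it.

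\section{The free energy method}
For the family (\ref{closed}), we read $W$ from the temperature curves of \cite{TV,PSV} and (\ref{degree}). If $q\ne0$, then $T$ runs from $0$ at extremality to $\infty$. Hence $W=+1$ for all parameters, in agreement with the examples of \cite{source}. If $q=0$, then $T\propto r_h^{z-2}$ at small $r_h$, so $W=0$ for $z<2$ and $W=+1$ for $z>2$. By Result 1, no further branch of static spherical black holes can change these counts when $z>1$.

The minimal black holes also form a single branch, by Result 2, and Appendix A shows that they obey the first law. Below, $\asymp$ means that the ratio of the two sides stays between positive constants.

\medskip\noindent
\textbf{Result 4.} \textit{Assume (\ref{cond}). The temperature of the minimal black holes satisfies}
\begin{equation}\label{Tasym}
T\asymp r_h^{\,p_0^2(z-z_c)}\quad(r_h\le1),\qquad T\asymp r_h^{\,z}\quad(r_h\ge1).
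\end{equation}
\textit{Consequently, $W=0$ for $z<z_c$ and $W=+1$ for $z>z_c$, for every $\tau$. At $z=z_c$, $W=0$ at low temperature and $W=+1$ at high temperature.}

\medskip
The estimates (\ref{Tasym}) are proved in Appendix B. They fix the sign of $T-1/\tau$ at both ends of the branch, and (\ref{degree}) gives $W$.

For $z<z_c$ there is a positive minimum temperature, as for Schwarzschild--AdS. For $z>z_c$ black holes exist at every temperature. In the range $2<z<z_c$, the neutral black holes with and without the auxiliary charge have the same $z$ and $\theta$ but lie in different classes.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Black holes & $1<z<2$ & $2<z<z_c$ & $z>z_c$\\ \hline
$\beta=1$, $q\ne0$ & $+1$ & $+1$ & $+1$\\
$\beta=1$, $q=0$ & $0$ & $+1$ & $+1$\\
$\beta=q=0$, with (\ref{cond}) & $0$ & $0$ & $+1$\\ \hline
\end{tabular}
\caption{The topological number $W$.}
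\end{table}

The two thresholds have a common origin. The condition $z=2$ is equivalent to $\lambda_2^2=2(d-1)^2/d$, and $z=z_c$ is equivalent to $\lambda_1^2=2(d-1)^2/d$. This is the coupling at which the extremal temperature of the asymptotically flat dilaton black hole changes from infinite to zero \cite{GM,HW}. Small neutral black holes are governed by $F_2$ in the tuned family and by $F_1$ in the minimal theory.

\section{Conclusions}
We studied the static spherical black holes of the HSV theory without tuning the auxiliary charge. For $z>1$ their total photon sphere charge is zero, so topology alone does not decide whether light can orbit them. The field equations do: black holes with photon spheres exist if and only if $z<z_c$. The exponent $z_c$ also separates the classes $W=0$ and $W=+1$ of the minimal black holes, whose existence and uniqueness we proved. At the tuned charge, we showed that the known solution is the only black hole, classified its photon spheres, and found a single class in the temperature method.

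Some questions remain open. The absence of photon spheres for $z\ge z_c$ holds for all charges, but we determined $W$ only for $\beta=1$ and for $\beta=q=0$. Existence and uniqueness for general $(\beta,q)$ are not settled. We have also not shown that the temperature of the minimal black holes is monotonic for $z>z_c$. Rotation and magnetic charges were not considered.

\section{Appendix A: Construction of the minimal black holes}
We use shooting and invariant manifolds, in the spirit of \cite{BFM}. Set $\beta=q=0$ and $X=X_1$, and assume (\ref{cond}). We have
\begin{gather}
(\ln X)'=2(m+1)(p-p_0),\quad \Big(\ln\frac XY\Big)'=2D(p-1),\quad (\ln Y)'=2[p+\sigma(1-p)],\label{logs}\\
\frac{B(c)}{X}=m+1+sc-(1-\sigma+sc)\frac YX-\frac{\kappa sc}{X},\label{BX}\\
B(p)=-(m+1+sp)A+DY+(m+1)\kappa .\label{BA}
\end{gather}

\textbf{Horizon data.} Regularity requires $B(p_h)=0$. Fix $r_h$ and $p_h\in[p_0,1]$. As a function of $\chi_h$, the right side of (\ref{BX}) with $c=p_h$ has positive derivative and increases from $-\infty$ to a positive limit. So $\chi_h$ is uniquely determined. By (\ref{BA}), $A_h>0$, and therefore $\partial\chi_h/\partial p_h=sA_h/\partial_\chi B>0$.

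In a parameter $y$ with $du/dy=g$, the system for $(u,\chi,p,g)$ is smooth. The horizon data form a surface of equilibria, with eigenvalues $0,0,\pm A_h/D$. The regular solution is the branch $g>0$ of the one-dimensional unstable manifold. It exists, is unique and depends smoothly on $(r_h,p_h)$ \cite{HPS}. We continue it for as long as it is regular with $g>0$.

\textbf{Two barriers.} Suppose that $p\ge1$ somewhere, and let $u_0\ge u_h$ be the first such point. Then $[h(p-1)]'\ge0$ at $u_0$, so $B(1)\ge0$ there by (\ref{key}). By (\ref{logs}) and (\ref{BX}), $B(1)/X$ has positive derivative wherever $p\ge1$. Using (\ref{key}) again, we get $p>1$ and $B(1)>0$ for all $u>u_0$. Then $\chi$ is increasing, and it is positive by (\ref{B1}). So the solution is not a black hole.

In the same way, $B(p_0)/X$ has negative derivative wherever $p\le p_0$. If $p\le p_0$ somewhere, then $p<p_0$ afterwards, which is incompatible with $\chi\to0$. Thus every black hole has $p_0<p<1$ throughout.

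Let $\mathcal A_+$ be the set of $p_h\in[p_0,1]$ for which $p>1$ somewhere, and $\mathcal A_-$ the set for which $p<p_0$ somewhere. These sets are relatively open and disjoint, with $1\in\mathcal A_+$ and $p_0\in\mathcal A_-$. Some $p_h$ therefore lies in neither, and its solution has $p_0<p<1$ throughout. We now show that any such solution is a black hole.

\textbf{Global existence.} By (\ref{logs}), $Y$ is increasing. The inequality $g'+mg\le(\kappa+Y)/D$ then gives
\begin{equation}\label{gbound}
0<g\le\frac{\kappa+Y}{Dm}.
\end{equation}
The solution can end at a finite $u_1$ only if $g\to0$. In that case $A(u_1)\le0$, so $B(p)$ is bounded below by a positive constant near $u_1$, by (\ref{BA}). Also $g\le C(u_1-u)$. Then $p'=B(p)/(Dsg)$ makes $p$ diverge, which is impossible.

\textbf{Monotonicity and asymptotics.} Differentiate the second equation in (\ref{eom}). At any point where $B(p)=0$, the result is
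\begin{equation}
Ds\,g\,p''+s(Dg'+A)\,p'=2(1-p)(1-\sigma+sp)\big[K(p)-DY\big],
\end{equation}
where
\[
K(p)=\kappa s(m+1)\,\frac{p}{1-p}\,\frac{p-p_0}{1-\sigma+sp}.
\]
By (\ref{cond}), $K$ is increasing on $(p_0,1)$. At the horizon, $p'$ has the sign of $K-DY$. At any other zero of $p'$, it is $p''$ that has this sign.

Consider a maximal interval on which $p'<0$. At its left end $K\le DY$. Along it $K$ decreases and $Y$ increases. A finite right end would require $K\ge DY$, so the interval is unbounded. In all cases, then, $p$ is eventually monotonic and has a limit $p_\infty$.

By (\ref{logs}), $Y\to\infty$ and $X/Y$ decreases to a limit $\varrho\ge0$. Hence
\[
B(p)/Y\to\varrho\,(m+1+sp_\infty)-(1-\sigma+sp_\infty).
\]
This limit must vanish, since otherwise (\ref{gbound}) would keep $|p'|$ bounded away from zero. So $\varrho>0$, which means that $\chi$ converges and $p_\infty=1$. Then $\varrho=(z-1)/(n-1)$, which says that $\chi\to0$.

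Since $p<1$ and $p\to1$, there is no unbounded interval with $p'<0$. Thus $p'\ge0$ everywhere. The first equation in (\ref{eom}) now reads $f'+(n+o(1))f=n+o(1)$, so $f\to1$. Finally, $0<1-p^2\le-2\chi'$ is integrable, so $\nu$ converges. We rescale $t$ to make its limit zero.

\textbf{Uniqueness.} Let $(\eta,\hat g)$ be a variation of $(\chi,g)$ at fixed $u$ about a black hole. Since $\partial_\chi A=-2B(0)$, linearizing the first equation in (\ref{eom}) and using (\ref{key}) with $c=0$ shows that
\begin{equation}\label{I}
I=w\,(\hat g+2sp\,g\,\eta)
\end{equation}
is constant. If we vary $p_h$ at fixed $r_h$, then $I=0$ at the horizon. Eliminating $\hat g$ from the linearized second equation, as is standard for spherical scalar perturbations \cite{BK}, gives
\begin{equation}
Ds\,(h\eta')'=2wU\eta,\qquad U=(m+1+sp)^2X-(1-\sigma+sp)^2Y-\kappa s^2p^2 .
\end{equation}
We can rewrite $U$ as
\[
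U=(m+1+sp)B(p)+D(1-\sigma+sp)Y+(m+1)\kappa sp .
\]
This is positive, because $B(p)=Dsgp'\ge0$. Since $\eta(u_h)=\partial\chi_h/\partial p_h>0$, the function $\eta$ is positive and increasing.

In the variables $(\chi,p,f,r^{-2})$ the system is autonomous, and a black hole converges to the equilibrium $(0,1,1,0)$. Its eigenvalues are $-2$, $-n$ and the two roots of
\[
\lambda^2+n\lambda=2(z-1)n(n-1)/s .
\]
Exactly one of them, $\lambda_+$, is positive, and its eigenvector has $p-1=\lambda_+\chi$. The stable manifold is therefore a hypersurface. Its tangent vectors along our orbit are the decaying linearized solutions.

As $\eta$ does not decay, the shooting curve crosses this hypersurface transversally. Nearby orbits leave the equilibrium along the unstable direction. Since $\eta>0$, a slightly larger $p_h$ leads to $p>1$ and lies in $\mathcal A_+$. A slightly smaller $p_h$ leads to a point with $\chi<0$ and $p<1$. By (\ref{B1}), these two inequalities persist. That solution is neither a black hole nor in $\mathcal A_+$, so it is in $\mathcal A_-$.

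The values of $p_h$ that give black holes thus form a closed discrete subset of $[p_0,1]$. Between two consecutive values there would be an interval covered by the disjoint open sets $\mathcal A_\pm$ and meeting both. This is impossible, so the black hole is unique. Transversality and the implicit function theorem give smooth dependence on $r_h$, which proves Result 2.

\textbf{First law.} Up to a constant factor, (\ref{I}) is the Hamiltonian surface term at fixed charges \cite{IW}. We define the mass, up to an additive constant, by $dM=-\omega_dDI/16\pi G$, evaluated at infinity. For (\ref{closed}) the same formula gives the usual $M=\omega_dD\mu/16\pi G$. Along the family, evaluating the constant $I$ at the horizon gives
\[
I=-h'(u_h)\,du_h=-4\pi Tr_h^D\,du_h .
\]
Hence $dM=T\,dS$.

\section{Appendix B: Estimates for small and large black holes}
We keep the setting of Appendix A. The constants $C$ depend only on $d$, $z$ and $\theta$. We first show that
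\begin{equation}\label{Xb}
b_1\le X\le C(\kappa+Y).
\end{equation}
The lower bound follows from $B(p)\ge0$, which gives $X\ge\kappa sp/(m+1+sp)\ge b_1$.

For the upper bound, note that $\xi=X/(\kappa+Y)$ has bounded logarithmic derivative, by (\ref{logs}). By (\ref{eom}) and (\ref{gbound}), $p'\ge(m/s)[(m+1)\xi-C]$ whenever the bracket is positive. If $\xi$ were large enough at one point, $p$ would increase by more than $1$ over the next unit interval. This contradicts $p_0<p<1$.

\textbf{Small black holes.} Let $r_h\le1$. Eliminating $\chi$ gives
\[
Y=C\,r^{2D/(m+1)}X^{(1-\sigma)/(m+1)},
\]
and the exponent of $X$ is less than one. So (\ref{Xb}) implies $X\le C$ and $Y\le Cr^{2D/(m+1)}$ for $r\le1$. By (\ref{logs}),
\begin{equation}\label{int}
0\le\int_{u_h}^0(p-p_0)\,du=\frac{1}{2(m+1)}\ln\frac{X|_{u=0}}{X_h}\le C .
\end{equation}
Since $p$ is non-decreasing, $p(u)-p_0\le C/|u|$ for $u<0$.

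As $r_h\to0$, it follows that $p\to p_0$ uniformly on $[u_h,u_h+L]$, and $Y_h\to0$. The condition $B(p_h)=0$ then gives $X_h\to b_1$. By (\ref{logs}), $X\to b_1$ uniformly on that interval. Also, by (\ref{BA}),
\begin{equation}\label{Ah}
A_h=\frac{DY_h+(m+1)\kappa}{m+1+sp_h},
\end{equation}
so $A_h\asymp1$. These are the facts used in section 4.2.

Next, $\nu_h=s\int_{u_h}^\infty(1-p^2)\,du$. The part with $u\ge0$ lies between $0$ and $2s\chi|_{u=0}\le C$. By (\ref{int}), the rest equals $s(1-p_0^2)|u_h|+O(1)$. Substituting in (\ref{TS}),
\[
T\asymp r_h^{\,z-2-s(1-p_0^2)}=r_h^{\,sp_0^2-\sigma}=r_h^{\,p_0^2(z-z_c)} .
\]

\textbf{Large black holes.} Let $r_h\ge1$. The function $\chi$ decreases to zero, so it is positive. The bound (\ref{Xb}) gives $e^{2(m+1)\chi}\le C(1+e^{2(1-\sigma)\chi})$, so $\chi\le C$. Hence $0\le\nu_h\le C$, and (\ref{Ah}) gives $A_h\asymp r_h^2$. Then $T\asymp r_h^z$ by (\ref{TS}), which completes the proof of (\ref{Tasym}).

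\end{document}
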